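\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{On the approximation threshold of domination in multiple-interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-interval graph is the intersection graph of a family of sets, each of which is a union of at most $t$ intervals of the real line. The best known approximation ratio for the dominating set problem in these graphs is $O(t\log t)$, while only ratios $o(t)$ were known to be NP-hard. We close this gap and determine the leading constant: unless P${}={}$NP, the optimal ratio is $t\ln t\pm O(t\ln\ln t)$. The lower bound holds already for unweighted split $t$-track graphs.

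We also show that a randomized algorithm attains this ratio without being given a representation, and that the weighted problem has the same threshold in edge intersection graphs of grid paths with at most $t$ bends.
\end{abstract}

\section{Introduction}
{\em Multiple-interval graphs} go back to Trotter and Harary \cite{TH} and to Griggs and West \cite{GrW}. A {\em $t$-interval representation} of a graph assigns to each vertex at most $t$ closed intervals of the real line, so that two vertices are adjacent exactly when an interval of one meets an interval of the other. A graph having such a representation is a {\em $t$-interval graph}. If the intervals lie on $t$ separate lines, called {\em tracks}, and each vertex has at most one interval on each track, we obtain the subclass of {\em $t$-track graphs} (see Gy\'arf\'as and West \cite{GyW}).

For $t=1$ these are the interval graphs, where a dominating set of minimum weight can be found in polynomial time (see e.g.\ Farber \cite{Farber}). For general $t$, Butman {\em et al.} \cite{BHLR} gave a $t^2$-approximation. Chekuri and Inamdar \cite{CI} improved the ratio to $O(t\log t)$, also for weighted graphs, and proved that an $o(t)$-approximation is NP-hard. This left open whether the logarithmic factor is necessary. Both algorithms work with a representation, and finding one is NP-hard for every $t\ge2$ (see West and Shmoys \cite{WS}).

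A close relative of this class is formed by the {\em $k$-bend graphs} of Golumbic {\em et al.} \cite{GLS}. Here the vertices are grid paths with at most $k$ bends, and adjacency means sharing a grid edge. Every $k$-bend graph is a $(k+1)$-interval graph, and every $t$-interval graph is a $4(t-1)$-bend graph (see Heldt {\em et al.} \cite{HKU}). So the same gap is present there.

We show that the logarithmic factor is necessary, and we find the constant in front of it. For every sufficiently large fixed $t$, it is NP-hard to approximate the domination number within $t\ln t-O(t\ln\ln t)$, even in $t$-track graphs. On the other hand, a deterministic algorithm achieves the ratio $t\ln t+O(t\ln\ln t)$ in weighted $t$-interval graphs. If randomization is allowed, the representation is not needed.

The reduction multiplies two known gaps. A vertex which has to be dominated uses its $t$ intervals to encode an edge of a hypergraph, which gives the factor $t$ of Dinur {\em et al.} \cite{DGKR}. A dominating vertex uses its $t$ intervals to encode a set in a set cover instance, which gives the factor $\ln t$ of Feige \cite{Feige} and Trevisan \cite{Trevisan}. The algorithms sample vertices according to a fractional solution, and we prove that the vertices left undominated have a much cheaper fractional solution.

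Section \ref{sec:prelim} contains definitions, a counting observation, and the hardness results that we reduce from. In Section \ref{sec:hard} we prove the lower bound and transfer it to related classes. The two algorithms are given in Section \ref{sec:alg}, and Section \ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}
We write $[m]=\{1,\dots,m\}$ and $y(X)=\sum_{v\in X}y_v$. All constants hidden in the $O$-notation are absolute.

Let $G=(V,E)$ be a graph with non-negative vertex weights $w$. A set is {\em dominating} if it meets the closed neighborhood $N[u]$ of every vertex $u$, and $\gamma(G)$ is the minimum size of such a set. For $U\subseteq V$ we define
\[
\LP(U)=\min\{\,w\cdot x \;:\; x\in\mathbb{R}_{\ge0}^V,\ x(N[u])\ge1\text{ for all }u\in U\,\}.
\]
Every dominating set has weight at least $\LP(V)$.

Fix a $t$-interval representation of $G$. We may assume that every vertex has at least one interval. For any closed interval $J$, let $N(J)$ be the set of vertices having an interval that meets $J$. Then $N[u]$ is the union of the sets $N(J)$ over the at most $t$ intervals $J$ of $u$. The sets $N(J)$ have few small traces.

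\begin{proposition}\label{prop:count}
For every $X\subseteq V$ and $k\ge1$, there are at most $t|X|k$ distinct non-empty sets of the form $N(J)\cap X$ with at most $k$ elements.
\end{proposition}
\begin{proof}
Let $J=[a,b]$. Consider the intervals of vertices from $X$ whose right end is at least $a$. As $a$ varies, we get at most $t|X|$ non-empty families. Within such a family, $J$ meets exactly the intervals whose left end is at most $b$. So the sets $N(J)\cap X$ arising from one family form a chain, and at most $k$ of them have size between $1$ and $k$.
\end{proof}

Our reduction starts from two known theorems. In the first one, $\tau(H)$ denotes the minimum size of a {\em vertex cover} of a hypergraph $H$, i.e., of a set of vertices meeting all edges.

\begin{theorem}[Dinur {\em et al.} \cite{DGKR}]\label{thm:vc}
For every fixed $r\ge3$, a 3-CNF formula $\varphi$ can be transformed in polynomial time into an $r$-uniform hypergraph $H$ and a positive integer $\tau_0$ with the following properties. If $\varphi$ is satisfiable, then $\tau(H)\le\tau_0$. Otherwise $\tau(H)\ge(r-2)\tau_0$.
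\end{theorem}

A {\em label cover} instance consists of a bipartite graph with sides $A$ and $B$, alphabets $\Sigma_A$ and $\Sigma_B$, and a map $\pi_{ab}\colon\Sigma_A\to\Sigma_B$ for each edge $ab$. A {\em labeling} $\sigma$ maps $A$ to $\Sigma_A$ and $B$ to $\Sigma_B$. It {\em satisfies} the edge $ab$ if $\pi_{ab}(\sigma(a))=\sigma(b)$. We use the PCP theorem and parallel repetition in the regular form given by Feige \cite[Section 2]{Feige}.

\begin{theorem}[Arora {\em et al.} \cite{ALMSS}, Raz \cite{Raz}]\label{thm:lc}
There is a constant $0<\kappa\le1$ such that, for every fixed $\ell\ge1$, a 3-CNF formula $\varphi$ can be transformed in polynomial time into a label cover instance with the following properties. The vertices of $A$ have degree $3^\ell$, the vertices of $B$ have degree $5^\ell$, and $|\Sigma_A|=7^\ell$, $|\Sigma_B|=2^\ell$. If $\varphi$ is satisfiable, then some labeling satisfies all edges. Otherwise every labeling satisfies at most a $2^{-\kappa\ell}$ fraction of them.
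\end{theorem}

\section{Hardness of approximation}\label{sec:hard}
This section is devoted to the lower bound.

\begin{theorem}\label{thm:hard}
There is a constant $C$ such that, for every sufficiently large fixed $t$, it is NP-hard to approximate $\gamma(G)$ within the factor $t(\ln t-C\ln\ln t)$. This holds even if $G$ is a split graph given with a $t$-track representation.
\end{theorem}

Throughout the section $t$ is a large constant and $g=\lceil\ln t\rceil$. We first need hard set cover instances whose sets can be distributed over the tracks. Apart from the coloring, the next lemma is Trevisan's bounded-size version \cite{Trevisan} of Feige's theorem \cite{Feige}. Since the coloring is essential for us, we include a proof. It follows Feige's argument, with a sparse agreement test in the manner of Moshkovitz \cite{Mosh}.

\begin{lemma}\label{lem:sc}
A 3-CNF formula $\varphi$ can be transformed in polynomial time into a family $\cS$ of subsets of a set $P$ of points, a positive integer $n_0$, and a coloring $\col\colon P\to[q]$, such that:
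\begin{enumerate}[(i)]
\item $2g^2q\le t-1$, and no set in $\cS$ contains two points of the same color,
\item if $\varphi$ is satisfiable, then $P$ can be covered by $n_0$ sets from $\cS$,
\item otherwise every cover of $P$ has at least $(\ln t-O(\ln\ln t))\,n_0$ sets.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:lc} with $\ell=\lceil(7/\kappa)\log_2g\rceil$, so that $2^{-\kappa\ell}\le g^{-7}$ and $5^\ell\ge g$. Put $n_0=|A|$ and
\[
K=g\cdot75^\ell,\quad m=\Big\lfloor\frac{t-1}{2g^2K}\Big\rfloor,\quad L=\ln m-3\ln g,\quad d=\lfloor(g-1)L\rfloor .
\]
As $K=g^{O(1)}$, we have $L=\ln t-O(\ln\ln t)$. Moreover, $L\le g$ and $d\le g^2$.

For each $\beta\in\Sigma_B$ we fix a partition of $[m]$ into parts $M(\beta,1),\dots,M(\beta,g)$. We require that $[m]$ is not covered by any collection of at most $d$ parts taken from pairwise different partitions. To see that this is possible, put each element in a uniformly random part of each partition, independently. Since $1-1/g\ge e^{-1/(g-1)}$, a fixed collection of this kind covers $[m]$ with probability at most
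\[
\big(1-(1-1/g)^d\big)^m\le\exp(-me^{-L})=\exp(-g^3).
\]
There are at most $(g2^\ell+1)^d=\exp(O(g^2\ln g))$ collections, so suitable partitions exist. They depend only on $t$.

Let $\mathbb F$ be the field with $5^\ell$ elements, and fix distinct $\xi_1,\dots,\xi_g\in\mathbb F$. We index the neighbors of each $b\in B$ by the elements of $\mathbb F$. For each $(b,\eta,\theta)\in B\times\mathbb F^2$ we create a separate copy of $[m]$, called a {\em group}. Its {\em members} are $a_1,\dots,a_g$, where $a_i$ is the neighbor of $b$ with index $\eta+\xi_i\theta$ (they need not be distinct). The set $P$ is the union of all groups. For each $a\in A$ and $\alpha\in\Sigma_A$, the family $\cS$ contains a set $S(a,\alpha)$. It consists of the part $M(\pi_{ab}(\alpha),i)$ of the group $(b,\eta,\theta)$, for every group and every $i$ such that $a_i=a$.

Each $a\in A$ is a member of at most $3^\ell\cdot25^\ell$ groups. So each group shares a member with at most $K$ groups, including itself. We color the groups greedily with $K$ colors, so that distinct groups with a common member get distinct colors. The color of a point is the pair formed by the color of its group and its number in $[m]$. This gives (i) with $q=Km$.

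If $\sigma$ satisfies all edges, then the sets $S(a,\sigma(a))$ for $a\in A$ cover all the parts $M(\sigma(b),i)$ in each group $(b,\eta,\theta)$. This gives (ii).

Now let $\varphi$ be unsatisfiable, let $\cC$ be a cover, and put $\Lambda(a)=\{\alpha:S(a,\alpha)\in\cC\}$. Choose a group $(b,\eta,\theta)$ uniformly at random and let $X=\sum_{i=1}^g|\Lambda(a_i)|$. For $i\ne j$, the members $a_i$ and $a_j$ are independent uniform neighbors of $b$. By regularity, each $a_i$ is uniform in $A$, so $\E X=g|\cC|/n_0$.

We say that neighbors $a,a'$ of $b$ {\em agree} if $|\Lambda(a)|,|\Lambda(a')|\le d$ and $\pi_{ab}(\Lambda(a))$ meets $\pi_{a'b}(\Lambda(a'))$. Let $\delta$ be the probability that two independent uniform neighbors of a uniform $b$ agree. Label each $a\in A$ by a random element of $\Lambda(a)$. Independently, for each $b\in B$ choose a random neighbor $a'$ and a random $\alpha'\in\Lambda(a')$, and label $b$ by $\pi_{a'b}(\alpha')$. If a list is empty, use an arbitrary label. The expected fraction of satisfied edges is at least $\delta/d^2$, so $\delta\le d^2g^{-7}\le g^{-3}$.

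If $X\le d$, then the group is covered by at most $d$ parts, so two distinct ones belong to the same partition. This means that $a_i$ and $a_j$ agree for some $i\ne j$. Hence $\Pr[X\le d]\le g^2\delta\le1/g$, and
\[
\frac{|\cC|}{n_0}=\frac{\E X}{g}\ge\Big(1-\frac1g\Big)\frac{d+1}{g}\ge\Big(1-\frac1g\Big)^2L\ge L-2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Put $r=t-\lceil t/g\rceil$ and $s=2g^2$. Given a formula $\varphi$, we compute an $r$-uniform hypergraph $H$ and $\tau_0$ by Theorem \ref{thm:vc}. From the same formula we compute $P$, $\cS$, $n_0$, and $\col$ by Lemma \ref{lem:sc}.

The plan is to give each vertex of $H$ its own set cover instance, and to force that in each edge of $H$ some vertex has its instance covered. It would be enough to add, for every edge and every choice of one point from each of its $r$ instances, a vertex asking that one of these points is covered. However, such a vertex exists in a $t$-track graph only if the chosen points lie on distinct tracks. So we replicate each instance, once for every way of placing the colors on the tracks, and show that any $r-1$ tracks obstruct only a few copies. (Replication against a bounded number of obstructions is also used in recognition problems, see Pergel and Rz\k{a}\.zewski \cite{PR}.)

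A {\em layout} is an injective map $h\colon[q]\times[s]\to[t-1]$. Let $\cL$ be the set of all layouts. It is non-empty by Lemma \ref{lem:sc}(i). Put $Z=\tau_0|\cL|n_0$. For each $v\in V(H)$, $h\in\cL$, $p\in P$, and $j\in[s]$ we reserve a unit interval on the track $h(\col(p),j)$. We call it the {\em slot} $(v,h,p,j)$, or just a slot of $v$. All slots are pairwise disjoint. The graph $G$ has two kinds of vertices.

For each $v\in V(H)$, $h\in\cL$, and $S\in\cS$ there is a {\em set-vertex} $(v,h,S)$. Its intervals are the slots $(v,h,p,j)$ with $p\in S$ and $j\in[s]$, together with one unit interval on the track $t$, common to all set-vertices. These intervals lie on distinct tracks, because $h$ is injective and the points of $S$ have distinct colors.

A {\em demand} consists of an edge $\{v_1,\dots,v_r\}$ of $H$ and one slot of each $v_i$, such that these $r$ slots lie on distinct tracks. For each demand there are $t^2Z$ {\em demand-vertices}, each having one short interval inside each of the $r$ slots. All short intervals are pairwise disjoint.

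The set-vertices form a clique and the demand-vertices form an independent set, so $G$ is a split $t$-track graph. As $t$ is fixed, the construction takes polynomial time.

Suppose that $\varphi$ is satisfiable. Take a non-empty vertex cover $V_0$ of $H$ of size at most $\tau_0$, and a cover $\cC$ of $P$ of size at most $n_0$. Choose all set-vertices $(v,h,S)$ with $v\in V_0$, $h\in\cL$, and $S\in\cC$. They dominate the clique. They also occupy every slot of every $v\in V_0$, and each demand contains such a slot. Thus $\gamma(G)\le Z$.

Suppose now that $\varphi$ is unsatisfiable, and let $D$ be a dominating set with $|D|<t^2Z$. A slot is {\em served} if it is an interval of a set-vertex from $D$. Each demand has a demand-vertex outside $D$, so each demand contains a served slot. A pair $(v,h)$ is {\em complete} if the sets $S$ with $(v,h,S)\in D$ cover $P$. A vertex $v$ of $H$ is {\em rich} if $(v,h)$ is complete for at least $(1-2/t)|\cL|$ layouts $h$.

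\begin{clm}\label{clm:escape}
If $v$ is not rich and $T\subseteq[t-1]$ is a set of fewer than $r$ tracks, then $v$ has an unserved slot on a track outside $T$.
\end{clm}

To prove this, choose $h\in\cL$ uniformly at random. For a fixed color $c$, the tracks $h(c,1),\dots,h(c,s)$ all belong to $T$ with probability at most
\[
\Big(\frac{r-1}{t-1}\Big)^s\le\Big(1-\frac1g\Big)^{2g^2}\le t^{-2}.
\]
As $q\le t$, this happens for some color with probability at most $1/t$. The pair $(v,h)$ is incomplete with probability greater than $2/t$. So there is a layout $h$ for which $(v,h)$ is incomplete and every color has a track outside $T$. Let $p$ be a point left uncovered in $(v,h)$. All the slots $(v,h,p,j)$ are unserved and one of them lies outside $T$, which proves the claim.

If some edge $\{v_1,\dots,v_r\}$ had no rich vertex, we could apply Claim \ref{clm:escape} to $v_1,\dots,v_r$ in turn, taking for $T$ the tracks of the slots chosen so far. This would give a demand with no served slot. Therefore the rich vertices form a vertex cover of $H$, and there are at least $(r-2)\tau_0$ of them. Applying Lemma \ref{lem:sc}(iii) to each complete pair, we get
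\[
|D|\ge(r-2)\tau_0\cdot\Big(1-\frac2t\Big)|\cL|\cdot\big(\ln t-O(\ln\ln t)\big)n_0 .
\]
Since $r=t-O(t/\ln t)$, the right-hand side is $t(\ln t-O(\ln\ln t))Z$. Dominating sets of size at least $t^2Z$ satisfy this bound too, which completes the proof.
\end{proof}

\subsection{Related classes}
Let us place the tracks on one line and replace each interval by the disk having it as a diameter. This does not change the graph. So Theorem \ref{thm:hard} applies to intersection graphs of unions of $t$ disks, and the ratio $O(t\log t)$ obtained in \cite{CI} for unions of $t$ pseudo-disks has the optimal order.

The reduction uses intervals of different lengths, and this cannot be avoided. If all intervals have unit length, then a closed neighborhood contains at most $2t$ pairwise non-adjacent vertices, so any maximal independent set is a $2t$-approximation. With weights, the logarithm appears even in this case.

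\begin{corollary}\label{cor:bend}
For every sufficiently large fixed $t$, it is NP-hard to approximate the minimum weight of a dominating set within $t(\ln t-O(\ln\ln t))$ in $t$-track graphs with unit intervals, and also in $(t-1)$-bend graphs.
\end{corollary}
\begin{proof}
In the proof of Theorem \ref{thm:hard}, give each set-vertex weight $1$. Represent each demand by a single vertex of weight $t^2Z$, whose intervals are the $r$ entire slots. Adjacency between set-vertices and demand-vertices is as before, and a dominating set of weight less than $t^2Z$ contains only set-vertices. So the same analysis applies.

Now all intervals have unit length, and any two intervals on the same track are equal or disjoint. Thus the edges of $G$ are covered by $t$ subgraphs, each of which is a disjoint union of cliques. Heldt {\em et al.} \cite{HKU} construct a $(t-1)$-bend representation from any such cover.
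\end{proof}

\section{Approximation algorithms}\label{sec:alg}
We turn to the matching upper bound. As in \cite{BHLR}, the first algorithm starts by selecting one interval of each vertex.

\begin{theorem}\label{thm:det}
Given a weighted graph with a $t$-interval representation, where $t\ge3$, one can find in deterministic polynomial time a dominating set of weight at most $t(\ln t+2\ln\ln t+O(1))\,\LP(V)$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the least positive integer with $t(\lambda+1)^2\le e^{\lambda-1}$. Then $\lambda=\ln t+2\ln\ln t+O(1)$. Let $x$ be an optimal solution for $\LP(V)$ and put $y=t(\lambda+1)x$.

For each vertex we select one of its intervals $J$ with $y(N(J))\ge\lambda+1$. Let $J_1,\dots,J_m$ be the distinct inclusion-minimal selected intervals, from left to right. Any set meeting all $N(J_p)$ is dominating. Both ends of $J_p$ increase with $p$, so every interval meets a consecutive range of them. Hence, for each vertex $v$, the set $\{p:v\in N(J_p)\}$ splits into at most $t$ maximal ranges of consecutive integers. We call them the {\em runs} owned by $v$, and treat runs with different owners as different objects. A run $R$ inherits the values $w_R$ and $y_R$ from its owner. The runs containing a given index $p$ have distinct owners, and their total $y$-value is at least $\lambda+1$.

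For a run $R$ and $p\in R$, let $F(R,p)$ be the set of runs which contain $p$ and have at least $|R|$ elements. We call $p$ {\em heavy for $R$} if $y(F(R,p))\ge\lambda$.

\begin{clm}\label{clm:tests}
For each run $R$ one can compute at most $\lambda+1$ sets of runs, called the {\em tests} of $R$, with the following properties. The runs in each test have distinct owners and total $y$-value at least $\lambda-1$. If $p$ is heavy for $R$, then $F(R,p)$ contains a test of $R$.
\end{clm}

Indeed, each run in $F(R,p)$ contains the first or the last element of $R$. Let $F_1(p)$ consist of those containing the first element, and let $F_2(p)$ consist of the others. As $p$ increases, $F_1(p)$ shrinks and $F_2(p)$ grows. We divide the heavy indices into classes according to the value $i=\min(\lfloor y(F_1(p))\rfloor,\lambda)$. For a non-empty class with least element $p^-$ and greatest element $p^+$, we define the test $F_1(p^+)\cup F_2(p^-)$. It is contained in $F(R,p)$ for every $p$ in the class, so its runs have distinct owners. We have $y(F_1(p^+))\ge i$, and if $i<\lambda$, then also $y(F_2(p^-))\ge\lambda-i-1$. These two sets are disjoint, which proves the claim.

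A set $W\subseteq V$ {\em misses} a test if it contains none of the owners of its runs. Let $\mu_R(W)$ be the number of tests of $R$ missed by $W$, and put
\[
\Psi(W)=w(W)+\sum_R w_R\,y_R\,\mu_R(W).
\]
Include each vertex $v$ in $W$ independently with probability $\min(1,y_v)$. A test is missed with probability at most $e^{1-\lambda}$, so
\[
\E\Psi(W)\le\big(1+t(\lambda+1)e^{1-\lambda}\big)\,w\cdot y\le t(\lambda+2)\,\LP(V).
\]
This expectation can be computed exactly, also after some of the choices are fixed. By the method of conditional expectations, we find in polynomial time a set $W$ with $\Psi(W)\le t(\lambda+2)\,\LP(V)$.

Call a run $R$ {\em active} if $\mu_R(W)\ge1$. Consider an index $p$ with $N(J_p)\cap W=\emptyset$. If some inactive run contains $p$, let $R$ be a shortest one. By Claim \ref{clm:tests}, the index $p$ is not heavy for $R$. Thus the inactive runs containing $p$ have total $y$-value less than $\lambda$, and the active ones have total $y$-value greater than $1$.

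So the values $y_R$ of the active runs form a fractional cover of all such indices, of cost at most $\Psi(W)-w(W)$. The matrix of this covering problem has consecutive ones in each column, so it is totally unimodular. We can therefore find an integral cover by runs of no greater cost. Adding their owners to $W$ gives a dominating set of weight at most $\Psi(W)$.
\end{proof}

Theorems \ref{thm:hard} and \ref{thm:det}, together with Corollary \ref{cor:bend}, determine the threshold.

\begin{corollary}
Unless P${}={}$NP, the best ratio achievable in polynomial time, with a representation given, is $t\ln t\pm O(t\ln\ln t)$ for:
\begin{enumerate}[(i)]
\item weighted and unweighted domination in $t$-interval and $t$-track graphs,
\item weighted domination in $t$-bend graphs.
\end{enumerate}
\end{corollary}

\subsection{Graphs without a representation}
Without a representation we can neither select the intervals nor complete the solution using runs. Instead, we solve the linear program again and repeat the sampling. This is iterative randomized rounding in the sense of Byrka {\em et al.} \cite{BGRS}. Repeated sampling from a shrinking linear program has recently been used also for piercing rectangles \cite{Rect}.

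\begin{theorem}\label{thm:rand}
There is a randomized algorithm, running in expected polynomial time, which is given only a weighted graph and returns a dominating set. If the input is a $t$-interval graph, where $t\ge3$, then the expected weight of this set is at most $t(\ln t+6\ln\ln t+O(1))\,\LP(V)$.
\end{theorem}

The representation appears only in the analysis, which rests on the next lemma. Its proof combines a vertex ordering as in the quasi-uniform sampling of Varadarajan \cite{Var} and Chan {\em et al.} \cite{CGKS} with the unbalanced double sampling of Koml\'os {\em et al.} \cite{KPW}.

\begin{lemma}\label{lem:residual}
Fix a $t$-interval representation, a vector $y\in\mathbb R_{\ge0}^V$, and an integer $\lambda\ge3$. Put $\varepsilon=240\,t\lambda^4e^{-\lambda}$. Let $W$ contain each vertex $v$ independently with probability $1-e^{-y_v}$. Then there is a set $D\subseteq V$, depending on $W$, such that:
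\begin{enumerate}[(i)]
\item $\Pr[v\in D]\le\varepsilon$ for every vertex $v$,
\item $y(N(J)\setminus D)<\lambda$ for every interval $J$ with $N(J)\cap W=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V^+=\{v:y_v>0\}$. For $v\in A\subseteq V^+$, let $\mathcal B(A,v)$ be the event that some interval $J$ satisfies
\[
v\in N(J),\qquad N(J)\cap W=\emptyset,\qquad y(N(J)\cap A)\ge\lambda .
\]
We shall show that for every $A\subseteq V^+$,
\begin{equation}\label{eq:avg}
\sum_{v\in A}y_v\Pr[\mathcal B(A,v)]\le\varepsilon\,y(A).
\end{equation}

Let $P_v$ and $Q_v$, for $v\in V$, be independent Poisson variables with means $y_v$ and $\lambda y_v$, respectively. We may assume that $W=\{v:P_v>0\}$. Put $T_v=P_v+Q_v$ and $X=\{v\in A:T_v>0\}$. A {\em cell} is a set of the form $C=N(J)\cap X$ with $T(C)\ge\lambda^2-\lambda$. It is {\em missed} if $P(C)=0$. Let $Y$ be the sum of $T(C)$ over all distinct missed cells. We estimate $\E Y$ in two ways.

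First we condition on $T$. Then the cells are fixed, and $P(C)$ is binomial with parameters $T(C)$ and $1/(\lambda+1)$. So $C$ is missed with probability at most $e^{-T(C)/(\lambda+1)}$. For an integer $i\ge0$, consider the cells with
\[
i(\lambda+1)\le T(C)-(\lambda^2-\lambda)<(i+1)(\lambda+1).
\]
They satisfy $|C|\le T(C)\le(i+2)\lambda^2$, so by Proposition \ref{prop:count} there are at most $t|X|(i+2)\lambda^2$ of them. Each is missed with probability at most $e^{2-\lambda-i}$. Therefore
\[
\E[Y\mid T]\le t|X|\lambda^4e^{2-\lambda}\sum_{i\ge0}(i+2)^2e^{-i}\le90\,t|X|\lambda^4e^{-\lambda}.
\]
Since $\E|X|\le(\lambda+1)y(A)\le\frac43\lambda\,y(A)$, we obtain $\E Y\le\frac\lambda2\,\varepsilon\,y(A)$.

Next we condition on $P$. Let $A'$ be the set of $v\in A$ for which $\mathcal B(A,v)$ holds. For each $v\in A'$ fix a witnessing interval $J$ and put $F_v=N(J)\cap A$. Let $f_v(Q)$ be the indicator of the event $Q(F_v)\ge\lambda^2-\lambda$. If $Q_v>0$ and $f_v(Q)=1$, then $F_v\cap X$ is a missed cell containing $v$. Hence
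\[
Y\ge\sum_{v\in A'}Q_v\,f_v(Q).
\]
The variable $Q(F_v)$ has mean and variance equal to some $\nu\ge\lambda^2$. By the one-sided Chebyshev inequality, with probability at least $1/2$ it is at least $\nu-\sqrt\nu\ge\lambda^2-\lambda$. Let $e_v$ be the unit vector corresponding to $v$. As $Q_v$ is Poisson and $f_v$ is non-decreasing, we have
\[
\E[Q_v\,f_v(Q)\mid P]=\lambda y_v\,\E[f_v(Q+e_v)\mid P]\ge\lambda y_v/2 .
\]
Averaging over $P$ gives $\E Y\ge\frac\lambda2\sum_{v\in A}y_v\Pr[\mathcal B(A,v)]$. The two estimates prove \eqref{eq:avg}.

By \eqref{eq:avg}, every non-empty $A\subseteq V^+$ contains a vertex $v$ with $\Pr[\mathcal B(A,v)]\le\varepsilon$. Removing such vertices one at a time, we order $V^+$ as $v_1,v_2,\dots$ so that $\Pr[\mathcal B(A_i,v_i)]\le\varepsilon$, where $A_i=\{v_j:j\ge i\}$. This ordering does not depend on $W$. Let $D$ consist of the vertices $v_i$ for which $\mathcal B(A_i,v_i)$ holds. Then (i) is immediate.

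For (ii), suppose that $N(J)\cap W=\emptyset$ and $y(N(J)\setminus D)>0$. Let $v_i$ be the first vertex of the ordering that lies in $N(J)\setminus D$. Since $\mathcal B(A_i,v_i)$ fails, we get $y(N(J)\setminus D)\le y(N(J)\cap A_i)<\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rand}]
Every $n$-vertex graph is an $n$-interval graph, so we can try all values of $t$ up to $\max(n,3)$ and keep the lightest solution. Thus we may assume that $t$ is known. Let $\lambda\ge3$ be the least integer for which the number $\varepsilon$ from Lemma \ref{lem:residual} satisfies $(\lambda+1)(\lambda+2)\varepsilon\le1$. Then $\lambda=\ln t+6\ln\ln t+O(1)$. Put $\rho=t(\lambda+1)$.

The algorithm maintains the set $U$ of undominated vertices, starting with $U=V$. While $U\ne\emptyset$, it finds an optimal solution $x$ for $\LP(U)$, adds each vertex $v$ to the output independently with probability $\min(1,\rho x_v)$, and updates $U$. A vertex of $U$ survives a round with probability at most $e^{-\rho}$, so the expected number of rounds is $O(\log n)$.

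Consider one round, which turns $U$ into $U'$. The expected weight added is at most $\rho\,\LP(U)$. Apply Lemma \ref{lem:residual} with $y=\rho x$. Since $1-e^{-y_v}\le\min(1,y_v)$, we may assume that the sampled set contains $W$. For $u\in U'$, the set $N[u]$ is a union of at most $t$ sets $N(J)$, all disjoint from $W$. Hence
\[
y(N[u]\cap D)\ge\rho-t\lambda=t .
\]
So the vector equal to $y/t=(\lambda+1)x$ on $D$, and to zero elsewhere, is feasible for $\LP(U')$. It follows that
\[
\E[\LP(U')\mid U]\le(\lambda+1)\,\varepsilon\,\LP(U)\le\frac{\LP(U)}{\lambda+2}.
\]
Summing over all rounds, the expected weight of the output is at most
\[
\rho\,\LP(V)\sum_{i\ge0}(\lambda+2)^{-i}=t(\lambda+2)\,\LP(V). \qedhere
\]
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusion}
The approximation threshold for domination in $t$-interval graphs is now known up to an additive term $O(t\ln\ln t)$. In the algorithms, this term comes from the factors polynomial in $\lambda$, and we do not know whether they can be avoided.

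\begin{problem}
Is there a $(t\ln t+O(t))$-approximation for domination in $t$-interval graphs?
\end{problem}

For $k$-bend graphs we determined the leading constant only in the weighted case. Since every $t$-interval graph is a $4(t-1)$-bend graph, Theorems \ref{thm:hard} and \ref{thm:det} place the unweighted threshold between $(\frac14-o(1))k\ln k$ and $(1+o(1))k\ln k$.

\begin{problem}
What is the leading constant for unweighted domination in $k$-bend graphs?
\end{problem}

Finally, the derandomization in Theorem \ref{thm:det} uses the tests, which are computed from the intervals.

\begin{problem}
Can the ratio $(1+o(1))\,t\ln t$ be achieved deterministically when no representation is given?
\end{problem}

\end{document}
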